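# Bubble doubling and strange nonchaotic attractors in the quasiperiodically forced Chua's circuit: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suresh, Thamilmaran and Prasad found numerically that bubbles on a torus of the doubly forced Chua's circuit double in number and give way to a strange nonchaotic attractor (SNA). We prove that the same equations, with other component values, have both bubble doubling and SNAs. For every $n$ and every Brjuno frequency ratio there is an open set of circuits with the following property. For each $k\le n$, a torus with $2^{k-1}$ bubbled strands turns into an SNA with $2^k$ strands as one forcing amplitude is varied. At a resonant ratio the same circuits have $n$ nested generations of bubbles. The proof reduces the circuit to a forced Ricker map, renormalizes that map, and analyses the collision of its strands.

## I. Introduction

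An SNA is a discontinuous invariant graph over a quasiperiodic rotation whose transverse Lyapunov exponents are negative. Since the work of Grebogi *et al.* [1], many routes to such attractors have been described, among them the collision of a doubled torus with its unstable parent [2]. SNAs have been observed in Chua's circuit [3], and a bubbling route was found in a circuit with a square-wave source [4]. For Chua's circuit with two sinusoidal sources, Ref. [5] reported successive doubling of bubbles followed by an SNA.

These results are numerical or experimental, and a finite computation does not easily distinguish an SNA from a very wrinkled torus. The closest existence proofs are listed in Table I. They concern one-dimensional fibres or linear systems. We know of no proof of an SNA, or of bubble doubling, in Chua's circuit.

**Table I.** Mechanisms for which SNAs have been proved.

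| Mechanism | Systems |
|---|---|
| Nonuniform hyperbolicity [6–8] | Projective actions of linear systems |
| Pinching [9] | Interval maps with an invariant zero line |
| Landing on a repeller [10] | Quadratic map with special forcing |
| Nonsmooth saddle-node [11, 12] | Monotone interval maps and scalar equations, Diophantine frequencies |
| Nonsmooth period doubling [13] | Piecewise-linear maps with a constant branch |

In the present work we prove both phenomena for the full three-dimensional circuit, at arbitrarily many levels of doubling. Along the way we obtain a nonsmooth period doubling in the smooth exponential family for which Ref. [13] gave numerical evidence. Our multiscale scheme adapts those of Young, Bjerklöv, Jäger and Fuhrmann [7, 8, 11, 12]. The reduction is in the spirit of grazing maps [14], and the limit map is known from population dynamics [15].

Section II describes the circuit, and Sec. III states the theorem. Section IV derives the return map, and Sec. V proves successive doubling. Sections VI–VIII construct the SNA and establish its properties. Section IX returns to the circuit, and Sec. X concludes.

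## II. Circuit Realization

The normalized equations of Ref. [5] are

$$
\dot x=\alpha(y-x-h(x)),\quad \dot y=x-y+z,\quad \dot z=-\beta y+f_1\sin\phi_1+f_2\sin\phi_2, \tag{1}
$$

where $\dot\phi_j=\Omega_j$ and $h(x)=bx+\frac12(a-b)(|x+1|-|x-1|)$. Put $\rho=\Omega_2/\Omega_1$. On a section $\phi_1=\text{const}$, the remaining phase is $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$.

Equations (1) are unchanged when $(x,y,z)$ changes sign and both phases advance by $\pi$. Let $\Pi$ be the flow over the half period $T=\pi/\Omega_1$, followed by this symmetry. It advances $\theta$ by $\omega=\pi(\rho+1)$, and $\Pi^2$ is the Poincaré map. A *strand* is a graph over $\mathbb T$ that is invariant under an iterate of $\Pi^2$. A cycle of continuous strands is the section of an invariant torus.

Since $\Pi$ is invertible, the number of points of an invariant set above $\theta$ is invariant under the rotation. For irrational $\rho$ it is therefore constant almost everywhere. A strand can literally split over an arc only at resonance. Off resonance, a bubble will be a single strand that alternates between two bands.

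## III. Bubble Doubling Route to SNA

An irrational number is a *Brjuno number* if its continued fraction denominators satisfy $\sum_i q_i^{-1}\log q_{i+1}<\infty$. This class contains all Diophantine numbers and is closed under multiplication by positive integers.

**Theorem.** *Fix $b\in(-0.8,0)$, an integer $n\ge1$ and a Brjuno number $\rho>0$. There is a nonempty open set of $(\alpha,\beta,a,\Omega_1)$, with $a<-1$, on which both of the following hold.*

**(i)** *Let $\Omega_2=3\Omega_1$. For an open interval of $f_2$, lowering $f_1$ opens, one after another, proper arcs $V_1\supset\dots\supset V_n$ of $\mathbb T$. Above $\theta$, the Poincaré map has an attracting cycle of period $1$ outside $V_1$, and of period $2^k$ inside exactly $k$ of the arcs. The cycles are joined by supercritical period doublings at the ends of the arcs. They thus form nested generations of $1,2,4,\dots,2^{n-1}$ bubbles.*

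**(ii)** *Let $\Omega_2=\rho\,\Omega_1$ and $1\le k\le n$. For each $f_2$ in an open interval depending on $k$, there are amplitudes $f^{(0)}<f^*<f^{(1)}<f^{(2)}$ and a trapping region with nonempty interior which contains:*

- *for $f^{(1)}\le f_1\le f^{(2)}$, an attracting torus with $2^{k-1}$ strands, each of which carries a bubble at an intermediate value of $f_1$, in the sense of Proposition 3(a);*
- *for $f^{(0)}\le f_1<f^*$, an attracting torus with $2^k$ strands;*
- *for $f_1=f^*$, an SNA with $2^k$ strands.*

*The SNA attracts Lebesgue almost every point of the region, and its three transverse Lyapunov exponents are negative. None of its strands agrees almost everywhere with a continuous function on any arc. Its support contains an orbit with a positive exponent.*

The value $b=-0.64$ used in Ref. [5] is allowed.

## IV. Return Map near the Break Points

**Proposition 1.** *Fix $b\in(-0.8,0)$, $M>0$ and finitely many ratios $\rho$. There are circuits with $a<-1$, and coordinates $(\theta,v,u)\in\mathbb T\times\mathbb R\times\mathbb R^2$, in which $\Pi$ is as close as we wish to*

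$$
\theta'=\theta+\omega,\qquad v'=C+B\cos\theta'+Mve^{-v},\qquad u'=0. \tag{2}
$$

*Here $C$ is an increasing affine function of $f_1$, and $B$ is a positive multiple of $f_2$. Closeness holds with any prescribed number of derivatives, on any prescribed compact set of $(C,B,\theta,v,u)$.*

*Proof.* **Step 1: choice of $\alpha,\beta$.** Put $\kappa=\alpha(b-a)$, $N=s^2+s+\beta$ and $Q=N-\alpha$. At $a=-1$, the linear parts $A_0$ (for $|x|<1$) and $A_1=A_0-\kappa e_1e_1^T$ (for $|x|>1$) have characteristic polynomials

$$P_0=sQ,\qquad P_1=P_0+\kappa N=(s+\kappa)Q+\alpha\kappa .$$

Let $\beta=j\alpha$ and $\alpha\to0$. One root of $P_1$ tends to $-1$. The other two, divided by $\alpha$, tend to the roots of $s^2+(j+b)s+j(1+b)$. These coincide at $j=(1+\sqrt{1+b})^2>2$ and are complex for slightly smaller $j$.

We can therefore arrange that $\beta>2\alpha$ and that $P_1$ has roots $s_{1,2}=-\mu\pm i\nu$ and $s_3<-\mu<0$, with $\nu/\mu>0$ arbitrarily small.

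**Step 2: one excursion beyond a break point.** The null vectors of $A_0$ are $r=(1,0,-1)^T$ and $\ell=(\beta,0,\alpha)/(\beta-\alpha)$, with $\ell r=1$. Writing $W_+=\max(W,0)$, consider

$$
\dot V=A_0V-\kappa e_1W_+,\qquad W=V_1-t^2/2,\qquad V=d\,r\ \text{ for } t\ll0. \tag{3}
$$

We claim that for large $d=\tau^2/2$, the function $W$ is positive on exactly one interval and vanishes transversally at its ends. We also claim that the final value $S(d)$ of $\ell V$ satisfies

$$
S(d)=S_\infty+\tau\,\mathrm{Re}(\Gamma e^{s_1\tau})+O(e^{-\mu\tau}),\qquad\Gamma\ne0, \tag{4}
$$

with the same error bound for each $\tau$-derivative.

The excursion begins at $t=-\tau$. Measure time from that instant. Since $e_1^T(s-A_0)^{-1}e_1=N/P_0$, the Laplace transform of $W$, continued with the outer equation, is $(\tau-1/s)Q/(sP_1)$. Thus $W=\tau g-\int g$, where $g$ is the step response of $Q/P_1$.

The step response of a stable second-order system $1/(s^2+k_1s+k_0)$ lies between zero and twice its final value. Convolving with $e^{s_3t}$ bounds the step response of $1/P_1$ by $2/(\kappa\beta)$. Hence

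$$\dot g+\kappa g\ge1-2\alpha/\beta>0 .$$

So $g>0$ at positive times, and $g$ tends exponentially to some $g_\infty>0$. The ratio $(\int g)/g$ tends to zero at time zero, tends to infinity, and has derivative tending to $1$. For large $\tau$ it takes the value $\tau$ exactly once, and transversally. This is the exit time.

In the original time, the solution before exit is

$$
V=V_\infty(t)+e^{A_1t}\zeta,\qquad \zeta=\sum_j\frac{Q(s_j)}{s_jP_1'(s_j)}\Big(\tau-\frac1{s_j}\Big)e^{s_j\tau}r_j .
$$

Here $V_\infty$ is the polynomial solution of the outer equation, and $r_j$ are eigenvectors of $A_1$ with first component $1$. On $V_\infty$ we have $W=-g_\infty(t-t_e)$ for a constant $t_e$.

Continue $V_\infty$ beyond $t_e$ with the inner equation. The transform of $W$ is then

$$
-\frac{g_\infty P_1}{s^2P_0}=-g_\infty\Big[\frac{s+\kappa}{s^3}+\frac{\alpha\kappa}{s^3Q}\Big],
$$

so $W\le-g_\infty(t-t_e)$. Since $e^{A_0t}$ is bounded for $t\ge0$, there is no re-entry for small $\zeta$ either.

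The final value of $\ell V$ is a smooth function of $\zeta$. The vector field is continuous, so its derivative at $\zeta=0$ along $r_j$ is $e^{s_jt_e}\ell r_j=-\kappa\ell_1e^{s_jt_e}/s_j\neq0$. Also $Q(s_j)\ne0$, because $P_1=\alpha\kappa$ at the roots of $Q$. Taylor's formula gives (4).

**Step 3: slow forcing.** Take $a$ slightly below $-1$. The inner matrix $A$ has two stable eigenvalues and one eigenvalue $\lambda\sim\alpha\beta(-1-a)/(\beta-\alpha)>0$, whose eigenvector we still call $r$. Fix $K>1$ and choose $\Omega_1$ so that $e^{\lambda T}=K$.

Let $X_p$ be the response of the inner linear system to the two sources. Choose $f_1,f_2$ so that the two harmonics in its $x$-component have amplitudes $1+\Omega_1^2\gamma_1$ and $\Omega_1^2\gamma_2$. Measure time from a maximum of the first harmonic, and let $\theta$ be the phase of the second at that time. For $|t|\le T/2$, as long as $x>-1$, the vector $Y=((x,y,z)^T-X_p)/\Omega_1^2$ satisfies

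$$
\dot Y=AY-\kappa e_1(Y_1+p)_+,\qquad p=\frac{\cos\Omega_1t-1}{\Omega_1^2}+\gamma_1\cos\Omega_1t+\gamma_2\cos(\theta+\Omega_2t).
$$

At $\lambda=0$ we have $p=\gamma(\theta)-t^2/2$, where $\gamma(\theta)=\gamma_1+\gamma_2\cos\theta$. In general $p\le|\gamma_1|+|\gamma_2|-t^2/5$.

Take the section $t=-t_*$, with $t_*$ large and independent of $\lambda$. On it write $Y=(d-\gamma(\theta))r+\lambda u$, with $u$ in the stable plane of $A$. For $|t|\le t_*$ the equation is a regular perturbation of (3), with $V=Y+\gamma r$. Both crossings are transversal, so this passage is smooth in all variables, including $\lambda$.

For $t_*\le t\le T-t_*$, the linear flow keeps $Y$ bounded independently of $t_*$. The bound on $p$ and its mirror image then give $|x|<1$, so the flow is indeed linear. It multiplies the $r$-component by $Ke^{-2\lambda t_*}$ and the other components by $O(e^{-\mathrm{const}/\lambda})$. Hence, as $\lambda\to0$, $\Pi$ converges with all derivatives to

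$$
d'=\gamma(\theta+\omega)+K\gamma(\theta)-KS(d),\qquad u'=0. \tag{5}
$$

**Step 4: rescaling.** Choose a large $\tau_0$ with $\Gamma e^{i\nu\tau_0}=i|\Gamma|$, and set

$$d=\tau_0^2/2+\tau_0v/\mu,\qquad K=Me^{\mu\tau_0}/(\nu|\Gamma|).$$

The forcing in (5) is the constant $(1+K)\gamma_1$ plus a sinusoid of amplitude $|1+Ke^{-i\omega}|\gamma_2$, and $1+Ke^{-i\omega}\ne0$. After a shift of $\theta$, (4) turns (5) into

$$v'=C+B\cos\theta'+Me^{-v}\,\frac\mu\nu\sin\frac{\nu v}\mu+O(1/\tau_0).$$

Choose $\nu/\mu$ small, then $\tau_0$ large, then $\lambda$ small. ∎

## V. Successive Doubling

Write $G(v)=Mve^{-v}$ and $H=C+G$.

**Proposition 2.** *Fix $n$. For large $M$ there are values $1/4>C_1>\dots>C_n>1/M$ with the following properties, where $C_0=1$. For $C_k<C<C_{k-1}$, the map $H$ has an attracting cycle of period $q=2^k$. This cycle doubles supercritically at $C_k$.*

*Let $p$ be its largest point at $C_k$. There is $D>0$ such that, under the substitution*

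$$C=C_k+(c-L+1)/D,\qquad B=L/D,\qquad v=p+w,$$

*the $q$th iterate of (2) converges, as $M\to\infty$, to*

$$
w'=c-L(1-\cos(\theta+\omega))+e^{-w}. \tag{6}
$$

*The convergence holds with all derivatives on compact sets.*

*Proof.* The map $H$ has negative Schwarzian derivative. We use three standard facts [16].

- *Singer's theorem.* Every nonrepelling cycle attracts the critical point $1$, so there is at most one such cycle.
- *Minimum principle.* On an interval without critical points, the modulus of the derivative of a map with negative Schwarzian is at least the smaller of its endpoint values.
- *Koebe's theorems.* A univalent function $\chi$ on a disc centred at $z_0$ satisfies $|\chi(z)-\chi(z_0)|\ge\frac14|\chi'(z_0)||z-z_0|$. As the radius tends to infinity, $\chi$ is asymptotically affine at bounded distance from $z_0$.

Put $v_0=H(1)$, $v_j=H^j(v_0)$ and $D_j=(H^j)'(v_1)$. Say that $H$ has *order $m$* if there are repelling points $p_0<\dots<p_{m-1}$, of periods $1,\dots,2^{m-1}$, with the following property for $1\le k\le m$. The map $R_k=H^{2^k}$ sends $Z_k=[p_{k-1},v_0]$ into itself, and the intervals $H^j(Z_k)$, $0\le j<2^k$, have disjoint interiors. Only the last of these intervals can contain the critical point.

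In Steps 1–4 we assume that $C\le1$, that $H$ has order $m\le n$, and that $R_m$ has a fixed point $p_m\in Z_m$ with multiplier $-1$. Then each $R_k$ decreases on $[p_k,v_0]$. Limits are taken as $M\to\infty$, along subsequences when necessary.

**Step 1: location of the orbits.** We have $p_0\ge\log M$. Since $|H'|\le M$ on $[0,\infty)$, the multiplier condition gives $|G'(p_m)|M^{2^m-1}\ge1$, so $p_m\le(\log M)^2$. Also $v_j\le p_m$ for $1\le j\le2^m$. The identity $|H'(v)|=G(v)|1-v|/v$ shows that

$$
|H'(v)|\to\infty\quad\text{whenever } H(v)\in[p_0,p_m]. \tag{7}
$$

**Step 2: univalent branches.** We prove for $q=2^k\le2^m$ that

$$
v_q-v_j\to\infty\qquad(1\le j<q). \tag{8}
$$

For $k=1$ this follows from $v_2\ge p_0$ and $v_1\le2$.

Assume (8). The singular values of the entire function $H$ are $v_0$ and $C$, and $v_1-C$ is exponentially small in $M$. So the singular values of $H^{q-1}$ lie within $o(1)$ of $v_0,\dots,v_{q-1}$. The inverse branch $\chi$ of $H^{q-1}$ with $\chi(v_q)=v_1$ is therefore univalent on a disc about $v_q$ whose radius tends to infinity.

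Put $E_k=G(v_q)D_{q-1}>0$. If $E_k$ is bounded, Koebe's theorem gives

$$R_k(v_q+s)=v_q+E_ke^{-s}+o(1)$$

for bounded $s$. Then $R_k$ is decreasing on an interval that it maps into its own interior. So $R_k^2$ has a fixed point with multiplier in $[0,1]$. For $k<m$ this contradicts Singer's theorem, and hence $E_k\to\infty$.

If $s=p_k-v_q$ were bounded, the identity $\chi(p_k)=H(p_k)$ would give $E_ke^{-s}=s+o(1)$. Thus $p_k-v_q\to\infty$ for $k<m$. We have $v_{2q}\ge p_k$, and $v_j\le p_{k-1}\le v_q$ for all other $1\le j<2q$. This proves (8) at level $k+1$.

**Step 3: growth of derivatives.** We prove for $q=2^k\le2^m$ that

- $|D_j|\to\infty$ for $1\le j<q$;
- $|(H^j)'|\ge1$ on $H(Z_k)$ for $0\le j\le q-2$.

For $k=1$ use (7). Now let $k<m$. We have $|D_q|\sim E_k\to\infty$. Since $v_{q+1}\in H(Z_k)$, it follows that $|D_{q+i}|\ge|D_q|$ for $i\le q-2$. Equation (7) handles $j=2q-1$.

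For the second assertion, apply the minimum principle on $H(Z_{k+1})=[v_1,H(p_k)]$. The left endpoint has just been treated. The right endpoint lies in $H(Z_k)$ and is repelling of period $q$. Its derivatives have modulus at least $1$ by the induction hypothesis and (7).

**Step 4: the limit map.** Let $q=2^m$ and $D=D_{q-1}$. By (8), $\chi$ is univalent on a disc about $p_m$ containing $v_q$. Therefore

$$G(p_m)\ge|\chi(p_m)-\chi(v_q)|\ge\tfrac14|\chi'(p_m)|(p_m-v_q).$$

The multiplier condition says that $|\chi'(p_m)|=|G'(p_m)|\sim G(p_m)$. Hence $p_m-v_q\le5$ and $G(p_m)D\to1$.

At time $j=1,\dots,q$, use the inverse branch of $H^{q-j}$ along the cycle as a coordinate. It is asymptotically affine, with slope $D_{j-1}/D$. The parameter shift and the forcing add

$$(c-L+1+L\cos(\theta+j\omega))/D$$

at step $j$. By Step 3, only $j=1$ contributes in the limit. The unperturbed return contributes $e^{-w}-1$. This gives (6). The argument applies on bounded complex neighbourhoods, so all derivatives converge.

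In particular, the doubling is supercritical and occurs as $C$ decreases. Since the unperturbed limit has only one fixed point, $p_m-p_{m-1}\to\infty$. Bounded neighbourhoods of $p_m$ therefore lie inside $Z_m$, and their first return takes exactly $q$ steps.

**Step 5: continuation.** At $C=1$, the map $H$ has order $1$ and an attracting 2-cycle. Suppose we have reached an attracting $2^k$-cycle of order $k$, and lower $C$.

While this cycle is nonrepelling, the critical orbit cannot land on a repelling cycle. None of $p_0,\dots,p_{k-1}$ can become neutral, because by Step 4 the cycle through it would be attracting at slightly larger $C$ (for $p_0$, use (7)). Hence order $k$ persists.

The multiplier cannot reach $+1$. Otherwise the minimum principle would give $R_k'>1$ between the fixed point $p_{k-1}$ and the neutral fixed point, which is impossible. Stability must nevertheless be lost before $C=1/M$, where $H$ has an attracting 3-cycle near $(1/M,1,M/e)$.

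So the multiplier reaches $-1$ at some $C_k$, and Step 4 supplies an attracting $2^{k+1}$-cycle of order $k+1$. Finally, $C_1<1/4$, since $v_2\ge M/10$ for $1/4\le C\le1$, contrary to Step 1. ∎

## VI. Collision of the Strands

Consider $w_t=f(c,\theta_t,w_{t-1})$ with $\theta_t=\theta+t\omega$. In Secs. VI–VIII, $\omega\in(-\pi,\pi)$ is the rotation of this map. The family $f$ is close to

$$f_0=c-L(1-\cos\theta)+e^{-w},\qquad c\in[-4\log L,3L],\quad w\in X=[-3L,e^{4L}].$$

The interval $X$ is mapped into its interior. Define three subsets of $X$:

$$\mathcal L=\{w<-L^{3/4}\},\qquad\mathcal E=(-2\log L,-\tfrac34\log L),\qquad\mathcal H=\{w>L^2/2\}.$$

Let $\mathcal M$ be the closed interval between $\mathcal L$ and $\mathcal H$.

**Proposition 3.** *Let $\omega/2\pi$ be a Brjuno number. For all large $L$, and all $f$ sufficiently $C^3$-close to $f_0$, there is $c^*\in(-3\log L,-\frac12\log L)$ such that the following hold.*

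**(a)** *For $L^{0.8}\le c\le3L$, all orbits converge to one continuous invariant curve $\varphi$. At $c=L$ it carries a bubble: outside a set of phases of measure $O(L^{-1/4})$, we have $|\varphi-L\cos\theta|\le2$ where $\cos(\theta-\omega)>0$, while on the half circle $\cos\theta<0$ the curve lies alternately in $\mathcal L$ and $\mathcal H$ on consecutive arcs of length $|\omega|$.*

**(b)** *For $-3\log L\le c<c^*$, the map exchanges two disjoint attracting continuous curves.*

**(c)** *At $c=c^*$ it exchanges two measurable curves, distinct almost everywhere, with Lyapunov exponent below $-L/2$. For almost every $\theta$ they attract all initial values but one. Neither agrees almost everywhere with a continuous function on any arc. Their support contains an orbit with positive exponent.*

For small $|\omega|$, a Poincaré plot of the curve in (a) shows two branches over half of the circle.

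The map $x\mapsto1-e^{a'x}-b'(1+\cos\theta)$, examined numerically in Ref. [13], becomes $f_0$ under $w=-a'x-\log a'$, with $L=a'b'$ and $c=2L-a'-\log a'$. It therefore has a nonsmooth period doubling on every curve $a'b'=L$ with $L$ large.

### A. One-step estimates

Closeness ensures that $f$ has negative Schwarzian, that $f$, $f_\theta$ and $f_{\theta\theta}$ are within $1$ of their model values, and that

$$\tfrac12e^{-w}\le-f_w\le2e^{-w},\qquad|f_{ww}|,|f_{w\theta}|\le2e^{-w},\qquad|f_c-1|\le0.1 .$$

Introduce the weight $\psi(w)=\min(1,e^{-w/3})$ and the factor

$$\Lambda_t=2\psi(w_t)e^{-w_{t-1}}/\psi(w_{t-1})^2 .$$

This factor bounds the derivative of step $t$ in the metric $\psi\,|dw|$. If $w_{t-1}\ge0$, then $\Lambda_t\le2e^{-w_{t-1}/3}$. If $w_{t-1}<0$, then $\Lambda_t\le2\psi(w_t)(w_t+3L)$. All points below $\mathcal E$ map into $\mathcal H$. Hence

$$
\Lambda_t\le8L\ \text{ always},\qquad\Lambda_t\le e^{-L}\ \text{ if } w_{t-1}\in\mathcal L\cup\mathcal H. \tag{9}
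$$

*Proof of (a).* Let $U=\{\theta:c-L(1-\cos\theta)\ge\sqrt L\}$. It has normalized measure at least $L^{-0.1}/\pi$. If $\theta_{t-1}\in U$, then $w_{t-1}\ge\sqrt L-1$. So the phase average of our bound on $\log\Lambda_t$ is at most $\log(8L)-L^{0.4}/10<0$. Unique ergodicity of the rotation gives uniform contraction, and hence the curve $\varphi$.

Let $c=L$. One step after a phase in $U$, the orbit is within $2$ of $L\cos\theta$. While $L\cos\theta\le-3L^{3/4}$, the map exchanges $\mathcal L$ and $\mathcal H$. An orbit entering this arc from $U$ starts in $\mathcal L$. The two arcs between these regions have length $O(L^{-1/4})$, and only boundedly many of their translates matter. ∎

### B. Inductive scheme

Write $F_{s,t}$ for the map from time $s$ to time $t$, and $D_{s,t}$ for the modulus of its derivative along an orbit. Call the segment $(s,t]$ *clean* if $F_{s,t}$ maps one component of $X\setminus\mathcal E$ into $\mathcal L$ and the other into $\mathcal H$. Concatenations of clean segments are clean. On a clean segment,

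$$
w_s,w_t\in\mathcal E\quad\Longrightarrow\quad D_{s,t}\ge2. \tag{10}
$$

Indeed, the mean value theorem gives points on both sides of $w_s$ at which the derivative exceeds $2$ in modulus, and the minimum principle applies.

Put $\eta_k=L^{-2^k/8}$ and $\varepsilon_k=\eta_{k+1}^2$. Let $T_k$ be the least $j\ge1$ with $|j\omega|\le12\eta_k$ modulo $2\pi$. Then $T_k$ is a denominator $q_i$ of $\omega/2\pi$, and $q_{i+1}\ge1/(4\eta_k)$. Consequently

$$
\sigma:=\sum_k\frac{2^{k+7}}{T_k}\le\frac{2^{11}}{\log L}\sum_i\frac{\log(4q_{i+1})}{q_i}\le\frac1{2000} \tag{11}
$$

for large $L$. This is the only use of the Brjuno condition.

We construct nested arcs $I_k$ of radius $3\eta_k$ and centre $\hat\theta_k$, nested parameter intervals $J_k$, and integers $n_k\in(2^{k+2},2^{k+3}]$. A segment $(t,t']$ is *$k$-admissible* if

- it contains no time $s$ with $\theta_s\in I_k$;
- each of its times $s$ with $\theta_s\in I_j$, $j<k$, satisfies $t<s-n_j$ and $s+n_j<t'$.

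The induction hypothesis is that, for $c\in J_k$, every $k$-admissible segment is clean.

Start with $\hat\theta_0=0$ and $J_0=[-3\log L,-\frac12\log L]$. Outside $I_0$ we have $L(1-\cos\theta)\ge4L^{3/4}$. Every single step with $\theta_t\notin I_0$ is therefore clean, which is the case $k=0$.

**Choice of $n_k$.** Let $2I_j$ be the concentric arc of twice the length of $I_j$. Call $t$ *shadowed* if $|t-s|\le n_j$ for some $j<k$ and $s\ne0$ with $\hat\theta_k+s\omega\in2I_j$. Such times $s$ are at least $T_j$ from $0$ and from each other. Hence the number of shadowed times in $[-i,i]$ is at most

$$\sum_j(2n_j+1)\,4i/T_j\le\sigma i .$$

Choose $n_k$ so that $-n_k$, $n_k-1$ and $n_k$ are unshadowed. For every $\theta\in I_k$, each segment between unshadowed times in $[-n_k,-1]$, or in $[0,n_k]$, is $k$-admissible and hence clean. In what follows $\theta\in I_k$ and $c\in J_k$.

### C. The approaching strand

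One component of $X\setminus\mathcal E$ at time $-n_k$ reaches $\mathcal H$ at time $-1$. Let $a_k(\theta,c)$ be the highest point of its image at time $0$. It is the image of an endpoint of $\mathcal E$.

Orbits from this component lie in $\mathcal L\cup\mathcal H$ at all unshadowed times in $(-n_k,-1]$. By (9),

$$
\prod_{-i<t\le0}\Lambda_t\le e^{-Li/3}\qquad(1\le i\le n_k). \tag{12}
$$

Since $X$ has weighted length less than $4L$, the image has length at most $\varepsilon_k/2$.

Let $u_t=\psi(w_t)|\partial w_t|$, where $\partial$ is $\partial_\theta$ or $\partial_c$, and let $u^{(2)}_t=\psi(w_t)^2|\partial_\theta^2w_t|$. Both vanish at time $-n_k$, and the chain rule gives

$$u_t\le2L+\Lambda_tu_{t-1},\qquad u^{(2)}_t\le2L+\Lambda_t\big(u^{(2)}_{t-1}+(1+u_{t-1})^2\big).$$

For $j\le3i$, the product of the $\Lambda_t$ over $(-j,-i]$ is at most $(8L)^{2i}$. For $j>3i$, at least $j/3$ of its factors are at most $e^{-L}$. Summing gives $u_{-i}\le L^{4i}$ for $i\ge1$. Inserting this and (12) into the recursions gives, as $L\to\infty$,

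$$
\partial a_k=\partial f+o(1),\qquad\partial_\theta^2a_k=f_{\theta\theta}+o(1)\le-0.9L, \tag{13}
$$

uniformly in $k$.

### D. The separating orbit

Let $r_k(\theta,c)$ be the lower endpoint of $F_{0,n_k}^{-1}(\mathcal M)$. An orbit starting in this interval lies in $\mathcal E$ at every unshadowed time in $[0,n_k)$. The step from such a time expands by at least $L^{3/4}/2\ge L^{0.7}$.

Consider a maximal run of shadowed times, between unshadowed times $t_1$ and $t_2=t_1+m$. By (9) and (10),

$$1\le D_{t_1,t_2}\le(8L)^m\prod_{t_1\le t<t_2}\psi(w_t).$$

Since $|f_w|\ge\psi^3/2$ and $\psi\le1$, every subproduct of derivatives in the run is at least $L^{-4m}$. The runs meeting $[0,t]$ lie in $[0,2t]$, so their values of $m$ sum to at most $4\sigma t$. Therefore

$$
D_{s,t}\ge L^{0.7(t-s)-0.01t}\qquad(0\le s<t\le n_k). \tag{14}
$$

In particular, $F_{0,n_k}^{-1}(\mathcal M)$ has length at most $L^{2-0.69n_k}\le\varepsilon_k/2$.

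Now differentiate with $w_{n_k}$ fixed at an endpoint of $\mathcal M$. We obtain

$$|\partial_\theta w_s|\le\sum_{t>s}\frac{2L}{D_{s,t}}\le3L^{0.31+0.01s},\qquad|\partial_cr_k|\le2L^{-0.69},$$

$$
|\partial_\theta^2r_k|\le\sum_{t\ge1}\Big[\frac{2L}{D_{0,t}}+\frac{4(1+|\partial_\theta w_{t-1}|)^2}{D_{0,t-1}}\Big]=O(L^{0.62}). \tag{15}
$$

### E. Closing the induction

By (13) and (15), the gap $g_k=r_k-a_k$ satisfies

$$
\partial_\theta^2g_k\ge L/2,\qquad|\partial_\theta g_k|\le3L,\qquad-2\le\partial_cg_k\le-\tfrac12. \tag{16}
$$

If $g_k>0$, then $(-n_k,n_k]$ is clean. Indeed, at time $0$ one component lies below $r_k$ and the other lies in $\mathcal H$.

We next find $c_{k+1}\in J_k$ at which $\min_{I_k}g_k=0$, and call the minimizer $\hat\theta_{k+1}$.

For $k=0$, we have $r_0\in\mathcal E$ and $|a_0-c+L(1-\cos\theta)|\le2$. So the minimum changes sign on $J_0$, at distance at least $\frac1{10}\log L$ from its ends, and $|\hat\theta_1|\le\eta_0$.

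For $k\ge1$, the segments $(-n_k,-n_{k-1}]$ and $(n_{k-1},n_k]$ are $(k-1)$-admissible. The intervals defining $a_k$ and $r_k$ are therefore contained in those of the previous stage, so

$$
0\le g_k-g_{k-1}\le\varepsilon_{k-1}. \tag{17}
$$

By (16), there is a zero $c_{k+1}\in[c_k,c_k+2\varepsilon_{k-1}]$.

Set $J_{k+1}=[c_{k+1}-4\varepsilon_k,\,c_{k+1}+4\varepsilon_k]\subset J_k$. On $I_k\times J_{k+1}$, (16) gives

$$g_k\ge\tfrac L4(\theta-\hat\theta_{k+1})^2-8\varepsilon_k .$$

Hence $g_k\le0$ implies $|\theta-\hat\theta_{k+1}|\le\eta_{k+1}$. The same statement at the previous stage, together with (17), gives $|\hat\theta_{k+1}-\hat\theta_k|\le\eta_k$. Thus $I_{k+1}\subset I_k$.

Finally, take a $(k+1)$-admissible segment. Around each of its visits $s$ to $I_k$, cut out $(s-n_k,s+n_k]$. These windows are disjoint by (11), and they are clean because $\theta_s\notin I_{k+1}$. The remaining pieces are $k$-admissible by the choice of $n_k$. The whole segment is therefore clean, which completes the induction.

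Put $c^*=\lim c_k$ and $\theta^*=\lim\hat\theta_k$.

## VII. Lyapunov Exponent and Separation of Nearby Points

Let $c=c^*$. Call a time $t$ *free* if $|t-s|>n_j$ whenever $\theta_s\in I_j$. The phases for which time $0$ is not free have normalized measure at most $\sum_j(2n_j+1)\eta_j<0.1$. By the ergodic theorem, for almost every $\theta$ the free times have density above $0.9$ in both time directions. A segment between two free times is $k$-admissible for large $k$, and so is clean.

Let $\varphi^-\le\varphi^+$ be the endpoints of $\bigcap_{t>0}F_{-t,0}(X)$. The map exchanges these two graphs. At free times they lie in $\mathcal L$ and $\mathcal H$, respectively, so they are distinct almost everywhere. By (9), their Lyapunov exponent is at most

$$0.1\log(8L)-0.9L<-L/2 .$$

Suppose an orbit is outside $\mathcal E$ at some free time. The interval joining it to the graph on the same side lies in $\mathcal L\cup\mathcal H$ at all later free times. By (9), this interval shrinks exponentially. The initial values whose orbits lie in $\mathcal E$ at every free time form an interval, which by (10) has length zero. This proves the attraction statement in (c).

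*Proof of (b).* If $c\in J_0$ and $c<c^*$, there is a $k$ with $c\in J_k$ and $c<c_{k+1}$. Then $g_k>0$ on all of $I_k$, and the induction closes with $I_j$ empty for $j>k$.

The free phases now form a finite union of arcs. By unique ergodicity, the preceding estimates hold uniformly in $\theta$. Hence the endpoints of $F_{-t,0}(X)$ converge uniformly, and $\varphi^\pm$ are continuous. They differ at free times, and therefore everywhere, because the fibre maps are injective. ∎

## VIII. Finite-Time Lyapunov Exponents and Strangeness

Let $c=c^*$ again. At $\theta^*$, the nested intervals $F_{0,n_k}^{-1}(\mathcal M)$ shrink to a point $w^*$. By (14), its orbit satisfies

$$
D_{0,t}\ge L^{0.69t}\qquad(t\ge1). \tag{18}
$$

By (16), $g_k(\theta^*,c^*)\to0$. Hence $a_k\to w^*$ uniformly on the shrinking arcs $I_k$.

Consider those $\theta\in I_k$ that make no visit to $I_j$ during $[-2n_j,0]$, for any $j>k$. They have positive measure, because $\sum_{j>k}(2n_j+1)|I_j|<|I_k|$. For almost every such $\theta$, the segment from an earlier free time to $-n_k$ is admissible, and hence clean. Thus $\varphi^\pm$ lie in $\mathcal L$ and $\mathcal H$ at time $-n_k$, and

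$$|\varphi^-(\theta)-a_k(\theta,c^*)|\le\varepsilon_k .$$

It follows that $(\theta^*,w^*)$ belongs to the support of the invariant measure on $\varphi^-$. In particular, for every $t$, the finite-time exponent $t^{-1}\log D_{0,t}$ is positive on a set of positive measure on the attractor.

Suppose that $\varphi^-$ agreed almost everywhere on an arc with a continuous function. Its graph is invariant under the second iterate, and finitely many translates of the arc by $2\omega$ cover $\mathbb T$. So the support would be a continuous invariant curve. By unique ergodicity, every orbit on that curve would have a negative exponent, contradicting (18). The same conclusion holds for its image $\varphi^+$. This completes the proof of Proposition 3. ∎

## IX. Proof of the Theorem

Choose $L$ so that Proposition 3 applies to the $n$ rotations $2^k\omega\equiv2\pi\,2^{k-1}\rho$. Next choose $M$ by Proposition 2. Finally choose the circuit by Proposition 1, for the two ratios $3$ and $\rho$.

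**Part (i).** Here $\omega\equiv0$, so $\theta$ is a parameter, and (2) is the map $H$ with $C$ replaced by $C+B\cos\theta$. Fix $B\in(\frac18,\frac14)$ and lower $C-B$ from $\frac14$ to just below $C_n$.

Hyperbolic cycles and nondegenerate period doublings persist under smooth perturbation. The $k$th doubling of $\Pi$ therefore occurs on a curve $C^2$-close to $C=C_k-B\cos\theta$. The doubled phases form nested arcs $V_k$ that open near $\theta=\pi$ and omit $\theta=0$. A cycle of period $2^{k+1}$ for $\Pi$ gives cycles of period $2^k$ for $\Pi^2$.

**Part (ii).** Let $q=2^k$. After a shift of $\theta$, the map $\Pi^q$ on $\mathbb T\times X\times\{|u|\le1\}$ is as $C^4$-close as we wish to $(\theta+q\omega,f_0,0)$.

We use the attracting invariant manifold theorem [17] in the following form. Let $\mathcal G$ be a smooth diffeomorphism of a compact manifold. Any map sufficiently $C^4$-close to $(z,u)\mapsto(\mathcal G(z),0)$ has a $C^3$-small invariant graph $u=U(z)$, with arbitrarily strong normal contraction. Every orbit converges exponentially to a unique orbit on this graph. The points with a given limiting orbit form a nearly vertical Lipschitz graph over $u$.

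To apply it, treat $c$ as a coordinate, embed the ranges of $c$ and $w$ in circles, extend $f_0$ to a family of circle diffeomorphisms, and cut off the perturbation outside a slightly larger box.

The dynamics on the invariant graph satisfies Proposition 3, and the two normal exponents are negative. At $c^*$, for almost every $\theta$, the points not attracted to $\varphi^\pm$ lie in one Lipschitz surface, which has volume zero.

By Step 4 of Sec. V, the box first returns to itself after $q$ iterates of $\Pi$. Its images under $\Pi^2$ thus form $2^{k-1}$ disjoint pieces. Each piece contains one strand in case (a), and two in cases (b) and (c). The amplitudes $f^{(0)},f^*,f^{(1)},f^{(2)}$ correspond to $c=-3\log L,\ c^*,\ L^{0.8},\ 3L$.

All crossings of $|x|=1$ are transversal, so $\Pi$ depends smoothly on the circuit parameters. The closeness conditions therefore hold on open sets of $(\alpha,\beta,a,\Omega_1)$ and $f_2$. ∎

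## X. Summary and Conclusion

We have proved that the doubly forced Chua's circuit has arbitrarily many generations of doubling bubbles at resonance. For every Brjuno frequency ratio, it has a route from a bubbled torus to an SNA at each of these levels. The negative exponent, the convergence of nearby orbits and the positive finite-time exponents, which Ref. [5] used as numerical tests, are established analytically.

The proof also locates the source of the strangeness. A bubble alone leaves the torus continuous. The SNA appears when the bubble has spread around the whole strand and its branches touch the unstable orbit between them, in a collision of Heagy–Hammel type [2].

The circuits constructed here are slowly forced, have $a$ close to $-1$, and double as $f_1$ is lowered. We make no claim about the component values simulated in Ref. [5]. The SNA is obtained at one critical amplitude for each choice of the other parameters, and the short interval $(f^*,f^{(1)})$ is not analysed. Whether this circuit has SNAs on a parameter set of positive measure remains open.
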